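\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\BFR}{\mathbf{R}}
\newcommand{\BFC}{\mathbf{C}}
\newcommand{\BFN}{\mathbf{N}}
\newcommand{\BFL}{\mathbf{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\ep}{\epsilon}
\newcommand{\vr}{\vec{r}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title[Steady vortex patches and complex radii]{Concentrated steady vortex patches on 2-d domains: a short proof using complex radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

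\begin{abstract}
Long, Wang and Zeng proved that near a non-degenerate critical point of the Kirchhoff-Routh function of a bounded planar domain there are locally unique steady vortex patches of the Euler equation with arbitrary small areas $\pi r_1^2, \ldots, \pi r_N^2$. We give a short proof. The Implicit Function Theorem is applied once, to polar graphs of class $C^1$, with the radii treated as complex parameters. Rotating a radius only shifts the angle along the corresponding boundary. Smooth dependence on the parameters therefore shows that the boundaries are smooth and that, after scaling, they are $O(r_j^2)$ perturbations of the circle in every Sobolev norm. No conformal mapping or singular integral estimate is needed. The same formulas give a short proof of their theorem on the spectral stability of these patches.
\end{abstract}

\maketitle

\section{Introduction} \label{S:Intro}

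Let $\Omega \subset \BFR^2$ be a bounded domain with outward unit normal $\BFN$, whose boundary consists of a smooth outer curve $\Gamma_0$ and smooth inner curves $\Gamma_1, \ldots, \Gamma_n$, $n \ge 0$. The velocity $u$ and the vorticity $\omega$ of an ideal fluid in $\Omega$ satisfy the Euler equation
\be \label{E:Euler}
\p_t \omega + \nabla \cdot (\omega u) = 0, \qquad \nabla \times u = \omega, \qquad \nabla \cdot u = 0, \qquad u \cdot \BFN|_{\p \Omega} = 0.
\ee
We prescribe the circulations $\vec{\CC} = (\CC_1, \ldots, \CC_n)$ of $u$ along the inner curves, so that $\omega$ determines $u$. Given $\mu_1, \ldots, \mu_N \in \BFR \setminus \{0\}$ and $\vr = (r_1, \ldots, r_N) \in (\BFR^+)^N$, we look for steady solutions of the form
\be \label{E:patch}
\omega = \sum_{j=1}^N \frac{\mu_j}{\pi r_j^2} \chi_{\Omega_j}, \qquad |\Omega_j| = \pi r_j^2, \qquad \operatorname{diam} \Omega_j \le 3 r_j,
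\ee
where the $\overline{\Omega_j} \subset \Omega$ are disjoint and diffeomorphic to the closed disk.

When $\vr \to 0$ the patches become point vortices. Their positions $X = (x_1, \ldots, x_N)$ move according to
\be \label{E:PV}
\p_t X = - \Lambda^{-1} J \nabla H(X), \qquad \Lambda = \operatorname{diag}(\mu_1, \ldots, \mu_N),
\ee
where $J$ turns each planar component counterclockwise by a right angle and $H$ is the Kirchhoff-Routh function \eqref{E:H}. Our aim is a short proof of the following result. It is the main existence and uniqueness theorem of Long, Wang and Zeng \cite[Theorem 1.1]{LWZ}, in a slightly stronger form.

\begin{theorem} \label{T:VP}
Fix $\vec{\CC} \in \BFR^n$, $\mu_1, \ldots, \mu_N \in \BFR \setminus \{0\}$, and a non-degenerate critical point $X_* = (x_1^*, \ldots, x_N^*)$ of $H$. There exist $\ep_0, \delta > 0$ such that the following hold for every $\vr \in (\BFR^+)^N$ with $|\vr| < \ep_0$.
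\begin{enumerate}
\item There is a steady solution \eqref{E:patch} with $\p \Omega_j = x_j + r_j \gamma_j(S^1)$, where $\gamma_j \in C^\infty(S^1, \BFC)$ and
\[
|x_j - x_j^*| \le C |\vr|^2, \qquad |\gamma_j - e^{i\theta}|_{H^s(S^1)} \le C_s r_j^2 \quad \text{for all } s \ge 0.
\]
\item It is the only steady solution \eqref{E:patch} whose boundaries can be written as $\wt x_j + r_j \wt \gamma_j (S^1)$ with $|\wt x_j - x_j^*| < \delta$ and $|\wt \gamma_j - e^{i\theta}|_{C^1(S^1)} < \delta$.
\end{enumerate}
\end{theorem}

\begin{remark}
No relation among the $r_j$ is assumed. In \cite{LWZ} one fixes $s > \frac 32$, the bound is $O(|\vr| r_j)$, and the solution is locally unique in that $H^s$ class and independent of $s$. All this follows from Theorem \ref{T:VP}, since $r_j^2 \le |\vr| r_j$ and $H^s(S^1)$ embeds in $C^1(S^1)$. Here $\ep_0$ is independent of $s$ as well.
\end{remark}

The formulas used for Theorem \ref{T:VP} also yield the stability theorem \cite[Theorem 1.2]{LWZ}. Let $\CX^s$ be the space of $N$-tuples of functions in $H^s(S^1)$ with mean zero. They represent the area preserving normal displacements of the curves $\p \Omega_j$. Let $\p_t v = Av$ be the boundary dynamics linearized at the above solution; see \eqref{E:A}.

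\begin{theorem} \label{T:spectrum}
If $\ep_0$ is small enough, then for each $s \ge 0$ the operator $A$ with domain $\CX^{s+1}$ generates a $C^0$ group on $\CX^s$. Its spectrum is a discrete set of eigenvalues and does not depend on $s$. There are a $2N$-dimensional space $Z_0 \subset \cap_{s} \CX^s$ and a closed subspace $W^0 \subset \CX^0$ such that, with $W^s = W^0 \cap \CX^s$, the following hold.
\begin{enumerate}
\item $\CX^s = Z_0 \oplus W^s$, $A Z_0 = Z_0$, and $A W^{s+1} = W^s$. For each $s$, the projection onto $Z_0$ along $W^s$ differs from an orthogonal projection of $\CX^s$ by $O(|\vr|^2)$ as $\vr \to 0$.
\item $\sigma(A|_{Z_0}) \subset \{ |\lambda| \le C\}$ and $\sigma(A|_{W^s}) \subset \{ \lambda \in i\BFR \mid |\lambda| \ge C^{-1} |\vr|^{-2} \}$.
\item In suitable coordinates $A|_{Z_0} = B_* + O(|\vr|)$, where $B_* = -\Lambda^{-1} J D^2 H(X_*)$.
\item $A = -\Lambda^{-1} \p_\theta \BFL$ with $\BFL$ bounded and symmetric on $\CX^0$. The group $e^{tA}$ preserves $\langle \BFL \cdot, \cdot \rangle$, and $\langle \BFL v, v \rangle \ge C^{-1} |\vr|^{-2} |v|_{\CX^0}^2$ for $v \in W^0$.
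\end{enumerate}
\end{theorem}

In \cite{LWZ} the normal displacements are written in the conformal angle instead of the polar angle, and \eqref{E:PV} has the opposite sign. The sign does not affect (3), because the Hamiltonian matrix $B_*$ is similar to $-B_*^T$ and hence to $-B_*$. The separate construction of Lipschitz steady vorticities in \cite{LWZ} is not treated here.

Concentrated steady patches have been found by several methods. Turkington \cite{Tu83} maximized the energy. Cao, Peng and Yan \cite{CPY15} used a Lyapunov-Schmidt reduction for the stream function, and local uniqueness in that setting is due to Cao, Guo, Peng and Yan \cite{CGPY19}. The perturbative approach goes back to Wan \cite{Wan88} who, as described in \cite{LWZ}, used polar graphs and radii of comparable size and also obtained an invariant splitting. The proof in \cite{LWZ} uses Riemann maps normalized modulo the M\"obius group, the dependence of Dirichlet-to-Neumann operators on the domain, and a rescaling of both the unknowns and the equations. In the whole plane, Hmidi and Mateu \cite{HM17} and, for general configurations, Hassainia and Wheeler \cite{HW22} solve the contour dynamics equation for conformal maps in H\"older spaces, after cancelling the terms that are singular in the small parameter. The order $r_j^2$ appears in the expansions of \cite{HW22}. There, higher regularity is obtained on a range of radii that shrinks as the order of regularity grows.

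We return to polar graphs, and three observations remove the technical steps of these proofs.
\begin{itemize}
\item[(a)] The velocity that a patch induces on its own boundary is a convergent integral of a smooth function of difference quotients. So the problem is smooth in the plain space $C^1(S^1)$.
\item[(b)] A patch does not move its own centroid. So the two Fourier components of the boundary equation that degenerate at $r_j = 0$ can be replaced by the vanishing of the mean velocity of the patch. At $\vr = 0$ the system then decouples, without any rescaling.
\item[(c)] If $r_j$ is allowed to be complex, the polar angle can be moved into the parameter. Smoothness in the parameter then gives both the regularity of the boundary and the estimate of its shape.
\end{itemize}
Several ingredients are known. The boundary integral in (a) is that of contour dynamics \cite{ZHR79}, where difference quotients are a standard tool; see \cite{Ch26} for a recent use in H\"older spaces. The linearization at the disk is Kelvin's \cite[Art.~158]{La32}, and the unknown $f$ in \eqref{E:graph} is used, for instance, in \cite{BHM23}. The identity behind (b) is classical and appears, summed over the patches, in \cite[Lemma 2.1]{HW22}. Observation (c) is a form of Angenent's parameter trick \cite{An90}, and the symmetry under a change of sign of a real radius occurs for hollow vortices in \cite{CWW23}. We have not seen complex radii used for this problem before.

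Section \ref{S:Pre} recalls the stream function and proves two lemmas on a single patch. The proof of Theorem \ref{T:VP} is completed in Section \ref{S:VP}. Section \ref{S:stability} is needed only for Theorem \ref{T:spectrum}.

\vspace{.08in}
\noindent {\bf Notations.}
\begin{itemize}
\item We identify $\BFR^2$ with $\BFC$. Thus $J$ is multiplication by $i$, gradients are complex numbers, and $z \cdot w = \operatorname{Re}(z \bar w)$. Smoothness is always meant in the real sense. $B_R$ is the disk $|z| < R$.
\item $S^1 = \BFR / 2\pi \mathbf{Z}$, $C^q = C^q(S^1)$, and $\langle \cdot, \cdot \rangle$ is the $L^2$ inner product.
\item $P$ deletes the Fourier modes $0, \pm 1$, and $Y^q = P C^q(S^1, \BFR)$.
\item The constants $C$, $C_s$, $C_q$, and those in $O(\cdot)$, do not depend on $\vr$.
\end{itemize}

\section{Preliminaries: Stream functions, polar graphs, and the self-induced velocity} \label{S:Pre}

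\subsection{Stream functions}

We write $u = i \nabla \Psi$, where $\Delta \Psi = \omega$, $\Psi$ is constant on each $\Gamma_l$, $\Psi|_{\Gamma_0} = 0$, and $\int_{\Gamma_l} \p_{\BFN} \Psi \, dS = \CC_l$ for $l \ge 1$. The formula for $\Psi$ is classical \cite{Lin41}. Let $G$ be the Dirichlet Green function of $-\Delta$. For $1 \le l \le n$ let $\CH_l$ be the harmonic function equal to $1$ on $\Gamma_l$ and to $0$ on the rest of $\p \Omega$. Let $(\CN^{lm})$ be the inverse of the positive definite matrix $\CN_{lm} = \int_\Omega \nabla \CH_l \cdot \nabla \CH_m$, and set
\[
G_0(x,y) = G(x,y) + \sum_{l,m} \CN^{lm} \CH_l(x) \CH_m(y), \qquad \Psi_0 = \sum_{l,m} \CN^{lm} \CC_m \CH_l.
\]
By Green's identity, the fluxes of $\nabla \CH_m$ and of $-\nabla \int G(\cdot, y) \omega(y) dy$ through $\Gamma_l$ are $\CN_{lm}$ and $\int \CH_l \omega$. Hence
\be \label{E:Psi}
\Psi(x) = \Psi_0(x) - \int_\Omega G_0(x,y) \omega(y) \, dy.
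\ee
Put $G_{jk} = G_0$ for $j \ne k$ and $G_{jj}(x,y) = G_0(x,y) + \frac 1{2\pi} \log |x-y|$. Each $G_{jk}$ is symmetric, and it is smooth near $(x_j, x_k)$ if $x_1, \ldots, x_N \in \Omega$ are distinct. For such $X$ the Kirchhoff-Routh function is
\be \label{E:H}
H(X) = \frac 12 \sum_{j,k=1}^N \mu_j \mu_k G_{jk}(x_j, x_k) - \sum_{j=1}^N \mu_j \Psi_0(x_j).
\ee

If $\omega$ is given by \eqref{E:patch} with $C^1$ boundaries, then $\Psi \in C^1(\Omega)$. The distribution $\nabla \cdot (\omega u)$ is a measure on the curves $\p \Omega_j$, with density a nonzero multiple of the tangential derivative of $\Psi$. So \emph{$\omega$ is steady if and only if $\Psi$ is constant on each $\p \Omega_j$}.

\subsection{Polar graphs}

For $f$ in the open set $\CO = \{ f \in C^1(S^1, \BFR) \mid |f|_{C^0} < \frac 14 \}$, define
\be \label{E:graph}
R_f = \sqrt{1 + 2f}, \qquad \gamma_f(\theta) = R_f(\theta) e^{i\theta}, \qquad D_f = \{ \tau \gamma_f(\theta) \mid 0 \le \tau < 1, \ \theta \in S^1 \}.
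\ee
Then $\frac 12 < R_f < \frac 32$, so $\operatorname{diam} D_f < 3$. In polar coordinates,
\be \label{E:polar}
\int_{D_f} g(y) \, dy = \int_{S^1} \int_0^1 g\big(\tau \gamma_f(\theta)\big) \big(1 + 2f(\theta)\big) \tau \, d\tau d\theta.
\ee
In particular $|D_f| = \pi + \int f d\theta$ and $\int_{D_f} y/|y| \, dy = \int f e^{i\theta} d\theta$. Therefore
\be \label{E:Y}
f \in Y^1 \quad \Longleftrightarrow \quad |D_f| = \pi \ \text{ and } \ \int_{D_f} \frac{y}{|y|} \, dy = 0.
\ee
The last condition says that $0$ is the geometric median of $D_f$. This gives a direct way to center a domain, which is needed only for uniqueness.

\begin{lemma} \label{L:center}
For each $\eta \in (0, \frac 14)$ there is $\delta > 0$ with the following property. If a domain $D$ of area $\pi$ is bounded by a curve $\gamma$ with $|\gamma - e^{i\theta}|_{C^1} < \delta$, then $D = a + D_f$ with $f \in Y^1$ and $|a|, |f|_{C^1} < \eta$.
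\end{lemma}

\begin{proof}
All limits below are as $\delta \to 0$, uniformly in $D$. Let $m_D(x) = \int_D |y - x| dy$, and let $a$ minimize $m_D$ on $\overline{B_1}$. For $x \ne 0$,
\[
m_{B_1}(x) = \frac 12 \int_{B_1} \big( |y-x| + |y+x| \big) dy > m_{B_1}(0).
\]
Since $B_{1-\delta} \subset D \subset B_{1+\delta}$, we have $m_D \to m_{B_1}$ uniformly on $\overline{B_1}$, and so $a \to 0$. Thus $a$ is a critical point of $m_D$ for small $\delta$, which means that $\int_{D-a} y/|y| \, dy = 0$.

Write $\gamma - a = e^{w_1 + i(\theta + w_2)}$ with real $w_1, w_2 \to 0$ in $C^1$. Then $\theta + w_2(\theta)$ is a diffeomorphism of $S^1$, and $D - a = D_f$ with $R_f(\theta + w_2(\theta)) = e^{w_1(\theta)}$. Hence $f \to 0$ in $C^1$, and $f \in Y^1$ by \eqref{E:Y}.
\end{proof}

\subsection{The self-induced velocity}

For $f \in \CO$ let
\[
\psi_f(z) = \frac 1{2\pi} \int_{D_f} \log |z-y| \, dy, \qquad S(f) = \p_\theta (\psi_f \circ \gamma_f).
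\]
The potential $\psi_f$ is $C^1$ on $\BFC$. We use the following consequence of Taylor's formula: if $K$ is compact and $\Theta$ is smooth on an open set $V \subset \BFR^d$, then the substitution $g \mapsto \Theta \circ g$ is a $C^\infty$ map on $C^0(K, V)$. For example, $\gamma_f$ and $\gamma_f'$ depend smoothly on $f \in \CO$ as elements of $C^0$.

\begin{lemma} \label{L:self}
The map $S: \CO \to C^0$ is $C^\infty$, $S(0) = 0$, and
\be \label{E:DS}
DS(f) v = \p_\theta \Big( \frac{\nabla \psi_f(\gamma_f) \cdot e^{i\theta}}{R_f} \, v + \frac 1{2\pi} \int_{S^1} \log |\gamma_f(\theta) - \gamma_f(\theta')| \, v(\theta') \, d\theta' \Big).
\ee
Moreover $DS(0)$ is an isomorphism from $Y^1$ onto $Y^0$.
\end{lemma}

\begin{proof}
For $a, b \ge \frac 12$ we have
\be \label{E:chord}
|a e^{i\theta} - b e^{i\theta'}|^2 = (a-b)^2 + ab \, |e^{i\theta} - e^{i\theta'}|^2 \ge \tfrac 14 |e^{i\theta} - e^{i\theta'}|^2.
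\ee
The divergence theorem gives $\nabla \psi_f(z) = \frac i{2\pi} \int_{S^1} \log|z - \gamma_f| \, \gamma_f' \, d\theta$ for $z \notin \overline{D_f}$. By \eqref{E:chord} and dominated convergence we may let $z$ tend radially to the boundary. This yields
\be \label{E:contour}
\nabla \psi_f \big(\gamma_f(\theta)\big) = \frac i{2\pi} \int_{-\pi}^{\pi} \Big( \log |e^{i\alpha} - 1| + \log |Q_f(\theta, \alpha)| \Big) \gamma_f'(\theta + \alpha) \, d\alpha,
\ee
where
\be \label{E:Q}
Q_f(\theta, \alpha) = \frac{\gamma_f(\theta + \alpha) - \gamma_f(\theta)}{e^{i(\theta + \alpha)} - e^{i\theta}} = \frac{\alpha e^{-i\theta}}{e^{i\alpha} - 1} \int_0^1 \gamma_f'(\theta + \tau \alpha) \, d\tau.
\ee
As an element of $C^0(S^1 \times [-\pi, \pi])$, $Q_f$ is a bounded linear function of $\gamma_f' \in C^0$, and $|Q_f| \ge \frac 12$ by \eqref{E:chord}. So $\log |Q_f|$ depends smoothly on $f$. The other logarithm in \eqref{E:contour} is a fixed integrable function. Hence $S(f) = \nabla \psi_f(\gamma_f) \cdot \gamma_f'$ is a smooth function of $f$ with values in $C^0$. Since $\psi_0$ is radial, $S(0) = 0$.

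As $S$ is smooth, it suffices for \eqref{E:DS} to differentiate $\psi_{f + \ep v}(\gamma_{f + \ep v}(\theta))$ at $\ep = 0$ for fixed $\theta$. The motion of the point $\gamma_{f+\ep v}(\theta)$ gives the first term. For the second, polar coordinates give
\[
\frac{\psi_{f + \ep v}(z) - \psi_f(z)}{\ep} = \frac 1{2\pi} \int_{S^1} \int_0^1 \log |z - \gamma_{f + \tau \ep v}(\theta')| \, v(\theta') \, d\tau d\theta'.
\]
We put $z = \gamma_{f + \ep v}(\theta)$ and let $\ep \to 0$, using \eqref{E:chord} and dominated convergence again.

At $f = 0$ we have $\nabla \psi_0(z) = z/2$ on $\overline{B_1}$, and
\be \label{E:log}
\log |e^{i\alpha} - 1| = - \sum_{m \ne 0} \frac{e^{im\alpha}}{2|m|}.
\ee
So $DS(0)$ is $\frac 12 \p_\theta$ composed with the Fourier multiplier $1 - \frac 1{|m|}$. For $|m| \ge 2$ the inverse of this multiplier is $1 + \frac 1{|m|-1}$. It is the identity plus a convolution with an $L^2$ function, so it is bounded on $Y^1$. Finally, $\p_\theta: Y^1 \to Y^0$ is an isomorphism.
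\end{proof}

\section{Construction of the steady vortex patches} \label{S:VP}

Our unknowns are $X \in \BFC^N$ near $X_*$ and $f = (f_1, \ldots, f_N) \in (Y^1)^N$ near $0$. The parameter is a \emph{complex} vector $\rho \in \BFC^N$ near $0$. We write $R_j, \gamma_j, D_j$ for $R_{f_j}, \gamma_{f_j}, D_{f_j}$ and set
\[
\Omega_j = x_j + \rho_j D_j, \qquad r_j = |\rho_j|.
\]
We take the neighborhoods so small that the $\overline{\Omega_j}$ stay in fixed disjoint closed disks in $\Omega$ centered at the points $x_j^*$. On the $j$-th disk define the smooth function
\be \label{E:h}
h_j(x) = \Psi_0(x) - \sum_{k=1}^N \frac{\mu_k}{\pi} \int_{D_k} G_{jk}(x, x_k + \rho_k y) \, dy.
\ee
If no $\rho_k$ vanishes, then the $\Omega_j$ satisfy the conditions in \eqref{E:patch}, and \eqref{E:Psi} becomes
\be \label{E:split}
\Psi(x_j + \rho_j z) = \frac{\mu_j}{\pi} \psi_{f_j}(z) + h_j(x_j + \rho_j z) + \frac{\mu_j}{2\pi} \log r_j.
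\ee
Hence the patches are steady exactly when all the functions $\phi_j$ below vanish. We also introduce the mean values $U_j$:
\[
\phi_j = \frac{\mu_j}{\pi} S(f_j) + \p_\theta \big[ h_j(x_j + \rho_j \gamma_j) \big], \qquad U_j = \frac 1\pi \int_{D_j} (\nabla h_j)(x_j + \rho_j y) \, dy.
\]
These formulas make sense for all small $\rho$, including $\rho = 0$. Let
\[
\CF(X, f, \rho) = (U_1, \ldots, U_N, P\phi_1, \ldots, P \phi_N) \in \BFC^N \times (Y^0)^N.
\]

\begin{lemma} \label{L:force}
For every $(X, f, \rho)$,
\be \label{E:force}
\int_{S^1} \phi_j \gamma_j \, d\theta = - i \pi \bar \rho_j U_j.
\ee
If no $\rho_j$ vanishes, the patches are steady if and only if $\CF(X, f, \rho) = 0$.
\end{lemma}

\begin{proof}
We have $\phi_j = \p_\theta (V \circ \gamma_j)$ with $V(z) = \frac{\mu_j}{\pi} \psi_{f_j}(z) + h_j(x_j + \rho_j z)$. Integration by parts and the divergence theorem give
\[
\int_{S^1} \phi_j \gamma_j \, d\theta = - \int_{S^1} V(\gamma_j) \gamma_j' \, d\theta = -i \int_{D_j} \nabla V \, dz.
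\]
The integral of $\nabla \psi_{f_j}$ over $D_j$ is zero, because the kernel $(z-y)/|z-y|^2$ is antisymmetric. What remains is \eqref{E:force}.

If $\phi_j = 0$ and $\rho_j \ne 0$, then $U_j = 0$ by \eqref{E:force}. Conversely, let $P \phi_j = 0$ and $U_j = 0$. As $\phi_j$ has mean zero, $\phi_j = b \cdot e^{i\theta}$ for some $b \in \BFC$. The scalar product of \eqref{E:force} with $b$ reads $\int R_j \phi_j^2 \, d\theta = 0$, so $\phi_j = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:VP}]
{\it Step 1. Existence.} By \eqref{E:polar}, $U_j$ and the second term of $\phi_j$ are integrals, over fixed compact sets, of smooth functions of $X$, $\rho$, and the values of $f_k$, $\gamma_k$, $\gamma_k'$. Together with Lemma \ref{L:self}, this shows that $\CF$ is $C^\infty$. At $\rho = 0$ we have $h_j = \Psi_0 - \sum_k \mu_k G_{jk}(\cdot, x_k)$, because $|D_k| = \pi$. Comparing with \eqref{E:H}, we find
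\be \label{E:decouple}
U_j = - \mu_j^{-1} \nabla_{x_j} H(X), \qquad P \phi_j = \frac{\mu_j}{\pi} P S(f_j) \qquad \text{at } \rho = 0.
\ee
Thus $\CF(X_*, 0, 0) = 0$, and $D_{(X,f)} \CF (X_*, 0, 0)$ is block diagonal. It is invertible by Lemma \ref{L:self} and the non-degeneracy of $X_*$. By the Implicit Function Theorem there are $\eta \in (0, \frac 14)$ and $\ep_0 \in (0,1)$ such that, for $|\rho| < 2\ep_0$, the map $\CF(\cdot, \cdot, \rho)$ has exactly one zero $(X[\rho], f[\rho])$ in
\[
\mathcal{U} = \{ (X, f) \mid |x_j - x_j^*| < \eta, \ |f_j|_{C^1} < \eta \ \text{ for all } j \}.
\]
This zero is a $C^\infty$ function of $\rho$ and equals $(X_*, 0)$ at $\rho = 0$. By Lemma \ref{L:force}, the choice $\rho = \vr$ gives a steady solution \eqref{E:patch}.

\smallskip
{\it Step 2. Regularity and estimates.} Fix $j$ and $\alpha \in \BFR$, and make the substitution
\[
(f_j, \rho_j) \longmapsto \big( f_j(\cdot + \alpha), \, e^{i\alpha} \rho_j \big).
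\]
It replaces $D_j$ by $e^{-i\alpha} D_j$ and the curve $\rho_j \gamma_j$ by $\rho_j \gamma_j(\cdot + \alpha)$. So it replaces $\phi_j$ by $\phi_j(\cdot + \alpha)$ and does not change the other $\phi_k$ or any $h_k$, $U_k$. It therefore maps zeros of $\CF$ to zeros of $\CF$, and it preserves $\mathcal{U}$. By the uniqueness in Step 1, when $\rho_j$ is multiplied by $e^{i\alpha}$, the point $X[\rho]$ is unchanged and $f_j[\rho]$ is shifted by $\alpha$. In terms of the scalar function $\Phi_j(\rho) = f_j[\rho](0)$, this says
\be \label{E:key}
f_j[\rho](\theta) = \Phi_j(\rho_1, \ldots, e^{i\theta} \rho_j, \ldots, \rho_N).
\ee
Since $\Phi_j$ is $C^\infty$ on the ball $|\rho| < 2\ep_0$, the function $f_j[\rho]$ is $C^\infty$ in $\theta$.

Now take $\rho = \vr$ with $|\vr| < \ep_0$. Taylor's formula in the $j$-th variable gives
\[
f_j[\vr](\theta) = c + r_j \, b \cdot e^{i\theta} + r_j^2 \int_0^1 (1-\tau) \, D^2_{\rho_j} \Phi_j(r_1, \ldots, \tau r_j e^{i\theta}, \ldots, r_N) (e^{i\theta}, e^{i\theta}) \, d\tau,
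\]
with $b$ and $c$ independent of $\theta$. The integral is bounded in every $C^q$, uniformly in $\vr$. The projection $P$ is bounded on $C^q$, fixes the left side, and annihilates the first two terms on the right. Hence
\be \label{E:est}
|f_j[\vr]|_{C^q} \le C_q r_j^2, \qquad |\gamma_j - e^{i\theta}|_{C^q} \le C_q r_j^2 \qquad \text{for all } q,
\ee
which gives the $H^s$ bound on taking $q \ge s$. Also $X[-\rho] = X[\rho]$, so $X[\vr] = X_* + O(|\vr|^2)$. This proves (1).

\smallskip
{\it Step 3. Uniqueness.} Let $\delta < \eta/2$ be given by Lemma \ref{L:center} for $\eta/2$. Decrease $\ep_0$ so that the solution just found satisfies the bounds in (2). By Lemma \ref{L:center}, any steady solution as in (2) has vortical domains $\wt x_j + r_j a_j + r_j D_{\wt f_j}$ with $\wt f_j \in Y^1$ and $|a_j|, |\wt f_j|_{C^1} < \eta/2$. The centers $\wt x_j + r_j a_j$ and the functions $\wt f_j$ form a point of $\mathcal{U}$. It is a zero of $\CF(\cdot, \cdot, \vr)$ by Lemma \ref{L:force}, so it equals $(X[\vr], f[\vr])$.
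\end{proof}

\section{Spectral stability of the steady vortex patches} \label{S:stability}

From now on $\rho = \vr$, $(X, f) = (X[\vr], f[\vr])$, and $z_j = x_j + r_j \gamma_j$. We give $\CX^s$ the norm $|v|_s^2 = \sum_{j,m} |m|^{2s} |\hat v_j(m)|^2$, and $|\cdot|_{s \to s'}$ denotes the operator norm from $\CX^s$ to $\CX^{s'}$. Spaces are complexified when spectra are discussed.

Keep the centers $x_j$ fixed and describe nearby moving patches as $x_j + r_j D_{g_j(t)}$, where $g_j \in \CO$ has mean zero but need not lie in $Y^1$. Equating the normal velocities of the boundary and of the fluid gives $r_j^2 \p_t g_j = - \phi_j(X, g, \vr)$. We linearize by putting $g_j = f_j + \ep v_j / r_j$, so that $v_j / |\gamma_j'|$ is the normal displacement of $\p \Omega_j$. By \eqref{E:DS}, \eqref{E:h} and \eqref{E:split}, the result is
\be \label{E:A}
\p_t v = A v, \qquad A = - \Lambda^{-1} \p_\theta \BFL,
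\ee
where, after subtraction of the mean value,
\be \label{E:L}
(\BFL v)_j = a_j v_j - \sum_{k=1}^N \frac{\mu_j \mu_k}{\pi r_j r_k} \int_{S^1} G_0\big(z_j(\theta), z_k(\theta')\big) v_k(\theta') \, d\theta', \qquad a_j = \frac{\mu_j \nabla \Psi(z_j) \cdot e^{i\theta}}{r_j R_j}.
\ee
The operator $\BFL$ is symmetric. Let $\BFL_0$ multiply $\hat v_j(m)$ by $\frac{\mu_j^2}{2\pi r_j^2} \big(1 - \frac 1{|m|}\big)$, and let $A_0 = -\Lambda^{-1} \p_\theta \BFL_0$.

\begin{lemma} \label{L:L}
We have $a_j = \frac{\mu_j^2}{2\pi r_j^2} + O(1)$ in every $C^q$. For all $s \ge 0$,
\[
|\BFL - \BFL_0|_{s \to s} + |A - A_0|_{s+1 \to s} \le C_s,
\]
and $A$ differs from $v \mapsto \big( -\mu_j^{-1} \p_\theta (a_j v_j) \big)_j$ by a bounded operator on $\CX^s$.
\end{lemma}

\begin{proof}
All bounds in this proof hold in every $C^q$. By \eqref{E:Q} and \eqref{E:est}, $Q_{f_j}$ is smooth on $S^1 \times S^1$ and equals $1 + O(r_j^2)$. So $\nabla \psi_{f_j}(\gamma_j) = \frac 12 e^{i\theta} + O(r_j^2)$ by \eqref{E:contour}. The derivatives of $h_j$ are uniformly bounded, and the mean of $\nabla h_j$ over $\Omega_j$ is $U_j = 0$. Hence $\nabla h_j(z_j) = O(r_j)$. The claim on $a_j$ now follows from \eqref{E:split}.

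Next,
\[
-G_0\big(z_j(\theta), z_k(\theta')\big) = \frac{\delta_{jk}}{2\pi} \Big( \log |e^{i\theta} - e^{i\theta'}| + \log \big| r_j Q_{f_j}(\theta, \theta' - \theta) \big| \Big) - G_{jk}\big(z_j(\theta), z_k(\theta')\big).
\]
By \eqref{E:log}, the first logarithm and the leading term of $a_j$ produce $\BFL_0$. The rest of the kernel is smooth, and its mixed derivative $\p_\theta \p_{\theta'}$ is $O(r_j r_k)$. Functions of $\theta$ alone or of $\theta'$ alone do not contribute to $\BFL$, since we work with functions of mean zero. So the rest of the kernel contributes a smoothing operator that is bounded uniformly in $\vr$. The remaining claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:spectrum}]
{\it Step 1. The group.} For small $\ep_0$ the $a_j$ are positive. The equations $\p_t v_j + \mu_j^{-1} \p_\theta (a_j v_j) = 0$ are continuity equations for smooth non-vanishing vector fields on $S^1$. They define a $C^0$ group on $\CX^s$ whose generator has domain $\CX^{s+1}$. By Lemma \ref{L:L}, $A$ is a bounded perturbation of this generator, so it also generates a $C^0$ group. Its resolvent is compact, so its spectrum is a discrete set of eigenvalues of finite multiplicity \cite[Theorem III.6.29]{Ka76}. If $v$ and $Av$ lie in $\CX^s$, then so does $(\p_\theta(a_j v_j))_j$, and thus $v \in \CX^{s+1}$. Hence generalized eigenvectors are smooth and the spectrum is independent of $s$. The form $\langle \BFL A v, w \rangle = - \langle \Lambda^{-1} \p_\theta \BFL v, \BFL w \rangle$ is antisymmetric on $\CX^1$, so $e^{tA}$ preserves $\langle \BFL \cdot, \cdot \rangle$.

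\smallskip
{\it Step 2. The splitting.} Let $\kappa = \min_j |\mu_j| / (4\pi r_j^2)$, so that $\kappa \ge C^{-1} |\vr|^{-2}$. The multiplier $A_0$ vanishes on the modes $m = \pm 1$, and on the other modes its modulus is at least $2\kappa (|m| - 1)$. Therefore $|(\lambda - A_0)^{-1}|_{s \to s+1} \le 2/\kappa$ on the circle $|\lambda| = \kappa$. Once $\kappa$ is large in terms of $s$, Lemma \ref{L:L} and a Neumann series show that $\lambda - A$ is invertible on this circle, with
\[
|(\lambda - A)^{-1} - (\lambda - A_0)^{-1}|_{s \to s+1} \le C_s \kappa^{-2}.
\]
We choose $\ep_0$ so that this holds for $s = 0$. Let $\Pi = \frac 1{2\pi i} \oint_{|\lambda| = \kappa} (\lambda - A)^{-1} d\lambda$. The same integral for $A_0$ is the orthogonal projection $\Pi_0$ onto the modes $\pm 1$. So for each $s$ and small $\vr$,
\be \label{E:Pi}
|\Pi - \Pi_0|_{s \to s+1} \le C_s |\vr|^2.
\ee
In particular $Z_0 = \Pi \CX^0$ has dimension $2N$. Let $W^0 = \ker \Pi$. The Riesz projection $\Pi$ splits each $\CX^s$ into the invariant subspaces $Z_0$ and $W^s$, which carry the parts of the spectrum inside and outside the circle \cite[Theorem III.6.17]{Ka76}. Thus $Z_0$ consists of smooth functions and $A W^{s+1} = W^s$.

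For $v \in W^0$, \eqref{E:Pi} gives $|\Pi_0 v|_0 \le C |\vr|^2 |v|_0$. By Lemma \ref{L:L}, for small $\ep_0$,
\[
\langle \BFL v, v \rangle \ge C^{-1} |\vr|^{-2} |v - \Pi_0 v|_0^2 - C |v|_0^2 \ge (2C)^{-1} |\vr|^{-2} |v|_0^2.
\]
So $e^{tA}$ is unitary on $W^0$ for an equivalent inner product, and the spectrum on $W^s$ is imaginary. It remains to prove (3). As $B_*$ is invertible, (3) also gives $A Z_0 = Z_0$ and the bound on $\sigma(A|_{Z_0})$.

\smallskip
{\it Step 3. The block on $Z_0$.} For $y \in \BFC^N$ and $v \in \CX^0$ define
\[
(Ty)_j = y_j \cdot (-i \gamma_j'), \qquad (Mv)_j = \frac 1\pi \int_{S^1} v_j \gamma_j \, d\theta.
\]
Here $Ty$ is the displacement caused by translating each $\Omega_j$ by $y_j$, and $Mv$ is the displacement of the centroids. Let $T_0, M_0$ be the same maps with $\gamma_j$ replaced by $e^{i\theta}$. Then $T_0 M_0 = \Pi_0$, $A_0 T_0 = 0$, and $M_0 A_0 = 0$. By \eqref{E:Pi}, $y = M_0 v$ is a coordinate on $Z_0$, and $|v - T_0 y|_1 \le C |\vr|^2 |y|$ for $v \in Z_0$. In this coordinate
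\be \label{E:block}
A|_{Z_0} = M_0 (A - A_0) T_0 + O(|\vr|^2) = M (A - A_0) T + O(|\vr|^2) = MAT + O(|\vr|^2).
\ee
The first two equalities use Lemma \ref{L:L} and \eqref{E:est}. For the last one, note that $M A_0 T = (M - M_0) A_0 (T - T_0)$. These three factors act on each component separately, with sizes $O(r_j^2)$, $O(r_j^{-2})$ and $O(r_j^2)$.

To compute $MAT$, translate each $\Omega_k$ by $\ep y_k$. By \eqref{E:Psi} and the divergence theorem, the derivative of $\Psi(z_j)$ at $\ep = 0$ is
\[
\nabla \Psi(z_j) \cdot y_j - \sum_{k=1}^N \frac{\mu_k}{\pi r_k} \int_{S^1} G_0\big(z_j, z_k(\theta')\big) (Ty)_k(\theta') \, d\theta'.
\]
Since the patch is steady, $\nabla \Psi(z_j)$ is a real multiple of $-i \gamma_j'$. As $e^{i\theta} \cdot (-i\gamma_j') = R_j$, the first term equals $r_j \mu_j^{-1} a_j (Ty)_j$. Comparison with \eqref{E:L} gives $(D_X \phi_j) y = - r_j (ATy)_j$. Differentiating \eqref{E:force} in $X$, and using \eqref{E:decouple} and the smoothness of $U_j$, we obtain
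\[
(MATy)_j = i (D_X U_j) y = - i \mu_j^{-1} \big( D^2 H(X_*) y \big)_j + O(|\vr| |y|).
\]
Together with \eqref{E:block}, this is (3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{An90} S. B. Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{115} (1990), 91--107.

\bibitem{BHM23} M. Berti, Z. Hassainia, and N. Masmoudi, \emph{Time quasi-periodic vortex patches of Euler equation in the plane}, Invent. Math. \textbf{233} (2023), 1279--1391.

\bibitem{CGPY19} D. Cao, Y. Guo, S. Peng, and S. Yan, \emph{Local uniqueness for vortex patch problem in incompressible planar steady flow}, J. Math. Pures Appl. \textbf{131} (2019), 251--289.

\bibitem{CPY15} D. Cao, S. Peng, and S. Yan, \emph{Planar vortex patch problem in incompressible steady flow}, Adv. Math. \textbf{270} (2015), 263--301.

\bibitem{CWW23} R. M. Chen, S. Walsh, and M. H. Wheeler, \emph{Desingularization and global continuation for hollow vortices}, arXiv:2303.03570.

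\bibitem{Ch26} H. Choi, \emph{Nonuniqueness of solutions to 2D incompressible Euler equations with unbounded vorticity}, arXiv:2610.37653.

\bibitem{HW22} Z. Hassainia and M. H. Wheeler, \emph{Multipole vortex patch equilibria for active scalar equations}, SIAM J. Math. Anal. \textbf{54} (2022), 6054--6095; arXiv:2103.06839.

\bibitem{HM17} T. Hmidi and J. Mateu, \emph{Existence of corotating and counter-rotating vortex pairs for active scalar equations}, Comm. Math. Phys. \textbf{350} (2017), 699--747.

\bibitem{Ka76} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{La32} H. Lamb, \emph{Hydrodynamics}, 6th ed., Cambridge University Press, 1932.

\bibitem{Lin41} C. C. Lin, \emph{On the motion of vortices in two dimensions. I. Existence of the Kirchhoff-Routh function}, Proc. Nat. Acad. Sci. U.S.A. \textbf{27} (1941), 570--575.

\bibitem{LWZ} Y. Long, Y. Wang, and C. Zeng, \emph{Concentrated steady vorticities of the Euler equation on 2-d domains and their linear stability}, J. Differential Equations \textbf{266} (2019), 6661--6701; arXiv:1809.06425.

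\bibitem{Tu83} B. Turkington, \emph{On steady vortex flow in two dimensions. I}, Comm. Partial Differential Equations \textbf{8} (1983), 999--1030.

\bibitem{Wan88} Y. H. Wan, \emph{Desingularizations of systems of point vortices}, Phys. D \textbf{32} (1988), 277--295.

\bibitem{ZHR79} N. J. Zabusky, M. H. Hughes, and K. V. Roberts, \emph{Contour dynamics for the Euler equations in two dimensions}, J. Comput. Phys. \textbf{30} (1979), 96--106.

\end{thebibliography}

\end{document}
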